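\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\TV}{\mathsf{TV}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\pu}{p_{\mathsf u}}
\newcommand{\ps}{p_{\mathsf s}}
\newcommand{\ph}{\widehat p}
\newcommand{\mix}{\mathsf{mix}}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Cutoff for random-cluster Glauber dynamics on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a random $d$-regular graph, the random-cluster Glauber dynamics with cluster weight $q>2$ mixes in nearly linear time when the edge parameter $p$ lies outside a metastability window $[\pu,\ps]$. We prove that it has total-variation cutoff, from a worst-case start, on both sides of this window. For every $q>2$ and $p<\pu$ the cutoff occurs at $\frac d4n\log n$ steps. At low temperature we prove cutoff at a time of order $n\log n$ for every $p>\ps$ when $q\ge C\log d$, and for all smaller $q>2$ once $p/(1-p)\ge C(\log d)/d$.

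An update of the low-temperature chain asks whether its endpoints belong to the giant component, so its range is unbounded. We handle this with a cutoff criterion that makes no assumption on the range of the updates or the growth of the graph. The criterion asks only that a slightly noisy bounding chain leave space-time clusters of logarithmic size undetermined.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G=(V,E)$ be a finite graph, $p\in(0,1)$ and $q\ge1$. The random-cluster measure gives a set $A\subseteq E$ of open edges the probability
\[
 \mu(A)\propto p^{|A|}(1-p)^{|E\setminus A|}q^{c(A)},
\]
where $c(A)$ is the number of components of $(V,A)$. For integer $q$ it is the edge representation of the ferromagnetic Potts model. A step of its Glauber dynamics resamples a uniformly chosen edge $e$. The edge becomes open with probability $p$ if its endpoints are joined by an open path avoiding $e$, and with probability
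\[
 \ph=\frac{p}{p+q(1-p)}
\]
otherwise. Let $T_\mix(\eta)$ be the number of steps needed to come within total-variation distance $\eta$ of $\mu$ from the worst initial state. A sequence of chains has \emph{cutoff} if $T_\mix(\eta)/T_\mix(1-\eta)\to1$ for every $\eta\in(0,1)$.

For $q>2$, the dynamics on a random $d$-regular graph is governed by two thresholds of the wired $d$-regular tree \cite{Hag96}. These are the uniqueness threshold $\pu(q,d)$ and
\[
 \ps(q,d)=\frac{q}{d+q-2}.
\]
Blanca and Gheissari \cite{BG21} showed that the mixing time is $\Theta(n\log n)$ for $p<\pu$. For integer $q$ it is exponential between the two thresholds \cite{CGG23}. In that range Galanis and \v Stefankovi\v c \cite{GS26} obtain convergence within the dominant phase in $n^{3/2+o(1)}$ steps from an extremal start. Above $\ps$, the bound $n^{1+o(1)}$ was proved by Blanca, Gheissari, Park and Zhang \cite{BGPZ26} for $q\ge C\log d$, and by Li \cite{Li26} for all $q>2$.

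With the fast regimes located, the next question is whether the chain has cutoff in them. For the Ising model, Lubetzky and Sly proved cutoff on tori under strong spatial mixing \cite{LS13}, and on all bounded-degree graphs at high enough temperature \cite{LS17}. See \cite{YS26} for the Potts model at high temperature. For the random-cluster dynamics, Ganguly and Seo \cite{GS20} proved cutoff on tori for small $p$. These arguments rely on subexponential volume growth or on weak interactions, and neither is available in the ordered phase of a random regular graph. Our main result establishes cutoff there. We write $\cG_d(n)$ for the uniform law on simple $d$-regular graphs with $n$ vertices.

\begin{thm}\label{thm:low}
There is an absolute constant $C_0$ with the following property. Fix $d\ge3$ and a real $q>2$, put $\bar q=\max\{q,C_0\log d\}$, and let $\ps(\bar q,d)<p<1$. For $G\sim\cG_d(n)$ and every $\eta\in(0,1)$,
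\[
 \frac{T_\mix(\eta)}{T_\mix(1-\eta)}\longrightarrow1\qquad\text{in probability}.
\]
Moreover, $T_\mix(\eta)/(n\log n)$ is tight, and it is at least $d/4-o(1)$ with high probability.
\end{thm}

At high temperature we also find the location of the cutoff, which depends on neither $p$ nor $q$.

\begin{thm}\label{thm:high}
Fix $d\ge3$, a real $q>2$ and $0<p<\pu(q,d)$. For $G\sim\cG_d(n)$ and every $\eta\in(0,1)$,
\[
 \frac{T_\mix(\eta)}{n\log n}\longrightarrow\frac d4\qquad\text{in probability}.
\]
\end{thm}

Thus, when $q\ge C_0\log d$, \emph{cutoff holds at every $p$ outside $[\pu,\ps]$}. Two things are not achieved here. For $2<q<C_0\log d$ we do not treat the interval $\ps(q,d)<p\le\ps(\bar q,d)$, where the bound of \cite{Li26} does apply. We also do not identify the leading constant in Theorem~\ref{thm:low}.

\subsection{Notation}

Throughout, $b=d-1$ and $m=|E|=dn/2$. Constants may depend on $d,p,q$, and $n$ is large. The ball $B_r(z)$ is the subgraph induced by the vertices within distance $r$ of $z$. It has at most $3b^r$ vertices, and $S_r(z)$ denotes its outer sphere. The excess of a connected graph is its number of edges minus its number of vertices plus one. A \emph{branch} of a rooted tree consists of an edge at the root and everything below that edge.

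We work in continuous time, updating each edge at rate one. The semigroup is $P_t$ and the mixing time is $t_\mix(\eta)$. The dynamics \emph{with wired set} $\xi$ is the dynamics on the graph in which the vertices of $\xi$ are identified.

We use the censoring inequality of Peres and Winkler \cite{PW13}. It says that omitting a prescribed family of updates makes the chain started from $E$ stochastically larger, and the chain started from $\emptyset$ stochastically smaller. We also use that a graph of maximum degree $\Delta$ has at most $(e\Delta)^k$ connected sets of $k$ vertices containing a given vertex.

\section{Proof overview and the cutoff criterion}\label{sec:overview}

\subsection{Bounding chains and their clusters}

Fix $0<\varepsilon<\min\{\ph,1-p\}$. Each edge carries independent Poisson \emph{marks} of four kinds.
\begin{itemize}
\item An \emph{opening} mark, of rate $\ph-\varepsilon/2$, opens the edge.
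\item A \emph{closing} mark, of rate $1-p-\varepsilon/2$, closes it.
\item A \emph{test}, of rate $p-\ph$, opens it if its endpoints are connected without it, and closes it otherwise.
\item A \emph{coin}, of rate $\varepsilon$, sets its state to an independent fair bit.
\end{itemize}
For every $\varepsilon$ this is the usual monotone coupling of all initial states and all wired sets. Let $X^+_t$ and $X^-_t$ be the chains on $G$ started from $E$ and from $\emptyset$. Let $\cF_t$ be generated by the marks and coin values up to time $t$.

Define bounding chains $L_t\subseteq U_t$, in the sense of \cite{Hub04}, as follows. They start from $L_0=\emptyset$ and $U_0=E$ and follow the same rules, except that a coin always closes its edge in $L$ and always opens it in $U$. Every copy of the dynamics stays between $L$ and $U$, whatever the coin values are. We call $e$ \emph{undetermined} at time $t$ if $e\in U_t\setminus L_t$.

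\begin{defn}\label{def:cluster}
Fix $t_0<T$. For each edge, take the maximal subintervals of $[t_0,T]$ on which it is undetermined, and cut them at the tests on that edge. The pieces are called \emph{strands}.

Suppose a strand begins at a test $(e,u)$. We \emph{link} it to the strand through $(f,u-)$, for $f\ne e$, if $f$ is undetermined at time $u-$ and is pivotal for the outcome of the test in some configuration between $L_{u-}$ and $U_{u-}$.

A \emph{cluster} is a class of strands connected by links. Its \emph{size} is the sum of its total length, its number of strands and its number of coins.
\end{defn}

For a chain lying between $L$ and $U$, the outcome of such a test is a function of the states of the linked edges. Hence, given $L$, $U$ and the marks, the states on a cluster are a function of its own initial states and its own coin values.

\begin{defn}
A sequence of $d$-regular graphs \emph{has small clusters} if there are constants $\varepsilon,t_0$ with the following property. For every $K$ there is $K'\ge1$ such that, with probability at least $1-n^{-10}$, all clusters on $[t_0,K\log n]$ have size at most $K'\log n$.
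\end{defn}

Theorem~\ref{thm:low} follows from the next two propositions.

\begin{prop}\label{prop:criterion}
If a sequence of graphs has small clusters, then for every $\eta\in(0,1)$,
\[
 \tfrac12\log n-O(1)\le t_\mix(\eta)\le O(\log n),\qquad t_\mix(\eta)-t_\mix(1-\eta)=o(\log n).
\]
\end{prop}

\begin{prop}\label{prop:small}
Let $d,q,p$ be as in Theorem~\ref{thm:low}. For every $M\ge1$ there is a family $\cG_M$ of graphs, of $\cG_d(n)$-probability at least $1-O(1/M)-o(1)$, such that every sequence in $\cG_M$ has small clusters.
\end{prop}

The idea behind Proposition~\ref{prop:criterion} is as follows. In a time window of length $\zeta\log n$, a cluster of size $O(\log n)$ is often only a bounded number of edges wide. At such times its coins can erase its past. So an old coin changes the law of the final configuration only by a likelihood ratio close to one, and the ratios of different clusters are orthogonal. This makes the function $P_{\zeta\log n}\mathbf 1_A$ nearly constant under the law of the chain, for every event $A$. It is also nearly constant under $\mu$. If the two laws overlap at all, the two constants must agree.

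The principle of deducing cutoff from a variance bound along the evolution comes from Salez \cite{Sal24} and Pedrotti and Salez \cite{PS26}. The study of space-time clusters of dependence comes from information percolation \cite{LS17}.

\subsection{From small clusters to cutoff}

Fix $t_0\le t<T\le K\log n$ with $T-t=\zeta\log n$, where $\zeta>0$ is a constant. Call a coin \emph{inner} if its edge is undetermined just before it. Let $\mathcal I$ be generated by $\cF_t$ and by the positions and kinds of all marks in $(t,T]$ other than inner coins.

Neither inner coins nor coin values affect $L$ and $U$. We may generate the coins from two independent Poisson processes, one acting on determined edges and the other on undetermined edges. Therefore, given $\mathcal I$, the inner coins in $(t,T]$ form a Poisson process of rate $\varepsilon$ on the strands, and all coin values after time $t$ are independent and fair. Consequently, given $\mathcal I$, the clusters evolve on $[t,T]$ as independent Markov chains.

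Let $Q_C(x,y)$ be the conditional probability that cluster $C$ is in state $y$ at time $T$ if it is in state $x$ at time $t$. Let $\mathcal A\in\mathcal I$ be the event that every cluster has size at most $K'\log n$ when coins after time $t$ are not counted. Then $\Pb(\mathcal A^c)\le n^{-10}$.

\begin{lemma}\label{lem:ratio}
There is $c=c(\zeta,K',\varepsilon)>0$ such that the following hold on $\mathcal A$ for every cluster $C$.
\begin{itemize}
\item[(1)] With conditional probability at least $1-n^{-c}$, the state of $C$ at time $T$ does not depend on its state at time $t$.
\item[(2)] $|Q_C(x',y)-Q_C(x,y)|\le n^{-c}Q_C(x,y)$ for all $x,x',y$.
\end{itemize}
\end{lemma}

\begin{proof}
Split $(t,T]$ into $J=\lceil4K'\log n\rceil$ equal intervals. Each has length at least $\zeta/(5K')$. Put $k=\lceil5K'/\zeta\rceil$. At most $J/2$ intervals contain an endpoint of a strand of $C$. At most $J/4$ of the others meet more than $k$ strands, since each such interval contributes at least one to the length of $C$. Call the remaining intervals \emph{narrow}. There are at least $\log n$ of them.

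During a narrow interval, $C$ consists of at most $k$ fixed edges, and these change only through inner coins. All of them receive a coin with probability at least
\[
 \alpha=\bigl(1-e^{-\varepsilon\zeta/(5K')}\bigr)^k,
\]
independently for different intervals. This proves (1). It also shows that the transition kernel across a narrow interval is at least $\alpha$ times the uniform kernel.

For (2), let $h_u(x)$ be the conditional probability of ending in $y$ from state $x$ at time $u$. At the start of the last narrow interval we have $\max h_u\le2^k\alpha^{-1}\min h_u$. As $u$ decreases, $\min h_u$ does not decrease and $\max h_u-\min h_u$ does not increase. The latter shrinks by a factor $1-\alpha$ across each earlier narrow interval. Hence
\[
 \max h_t-\min h_t\le2^k\alpha^{-1}(1-\alpha)^{\log n-1}\min h_t.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\omega\sim\mu$, and suppose that $(|\omega|-a_n)/\sqrt m$ is tight for some numbers $a_n$. Then $t_\mix(\eta)\ge\frac12\log m-O(1)$ for every $\eta<1$.
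\end{lemma}

\begin{proof}
Let $X$ be a stationary copy of the chain, and let $Z$ be the set of edges with no mark by time $t=\frac12\log m-w$. Given the positions of the marks, $X_t$ has law $\mu$. So $X_t$ is independent of $Z$. We have $X_t^+\supseteq X_t\cup Z$, and $X_t$ has at least $(1-p)m/2$ closed edges with high probability. Thus, with high probability,
\[
 |X_t^+|\ge|X_t|+\tfrac14(1-p)e^w\sqrt m.
\]
For a large constant $w$, the number of open edges distinguishes $X_t^+$ from $\mu$ with advantage greater than $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
\textbf{Step 1: the order of the mixing time.}
Put $D_u=\Eb|X_u^+\setminus X_u^-|$. For $u\ge t_0$, start the bounding chains at time $u-t_0$ and apply Lemma~\ref{lem:ratio}(1) on $[u,u+\log n]$. A cluster can contain a disagreement at the end only if it contains one at time $u$ and does not forget its state. Therefore
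\[
 D_{u+\log n}\le K'n^{-c}(\log n)D_u+mn^{-10}.
\]
After a bounded number of iterations we get $D_u\le1/n$ for some $u=O(\log n)$. This gives the upper bound on $t_\mix$.

By reversibility $e^{-u\cdot\mathsf{gap}}\le2D_u$, so the spectral gap is bounded below. The Poincar\'e inequality gives $\Var_\mu|\omega|=O(m)$, and Lemma~\ref{lem:lower} gives the lower bound.

\medskip\noindent\textbf{Step 2: a variance bound.}
Fix $\eta<1/2$ and $\zeta>0$, and set
\[
 t=t_0+t_\mix(1-\eta),\qquad T=t+\zeta\log n.
\]
For each configuration $x$, choose an event $A_x$ attaining $\TV(P_{T-t_0}(x,\cdot),\mu)$, and put $\varphi_x=P_{T-t}\mathbf 1_{A_x}$. Let $X$ start from an arbitrary state. Write $A=A_{X_{t_0}}$ and $\varphi=\varphi_{X_{t_0}}$. We claim that, uniformly in the initial state,
\begin{equation}\label{eq:var}
 \Eb\Var\bigl(\varphi(X_t)\mid\cF_{t_0}\bigr)=o(1).
\end{equation}

For a coin $i$ with time in $(t_0,t]$, let $X^i$ be the chain obtained by reversing the value of that coin. Put
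\[
 \Delta_i=\varphi(X^i_t)-\varphi(X_t),\qquad S=\sum_i\Delta_i^2,
\]
and write $\nabla_ef(x)=f(x\cup\{e\})-f(x\setminus\{e\})$. All jump rates are at most one. The quadratic variation of the martingale $P_{t-u}\varphi(X_u)$ therefore bounds the left side of \eqref{eq:var} by
\[
 \Eb\int_{t_0}^t\sum_e\bigl(\nabla_eP_{t-u}\varphi(X_u)\bigr)^2du
 =\frac1\varepsilon\,\Eb\sum_{i=(e,u)}\bigl(\nabla_eP_{t-u}\varphi(X_{u-})\bigr)^2
 \le\frac{\Eb S}{\varepsilon}.
\]
The last step is Jensen's inequality, since the gradient at the coin $i=(e,u)$ equals $\pm\Eb[\Delta_i\mid\cF_u]$.

The chain $X^i$ differs from $X$ only on the cluster $C$ that contains $i$. On $\mathcal A$, restrict configurations to $C$ and define
\[
 W_i=\frac{Q_C(X^i_t,X_T)}{Q_C(X_t,X_T)}-1.
\]
Lemma~\ref{lem:ratio}(2) gives $|W_i|\le n^{-c}$. Given $\mathcal I$, the $W_i$ have mean zero, the families belonging to different clusters are independent, and
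\[
 \Eb\bigl[\mathbf 1_A(X_T^i)-\mathbf 1_A(X_T)\mid\mathcal I\bigr]=\Eb\bigl[\mathbf 1_A(X_T)W_i\mid\mathcal I\bigr].
\]
The $\Delta_i$ are $\cF_t$-measurable, and each cluster contains at most $K'\log n$ of the coins $i$. So on $\mathcal A$,
\[
 \Eb\Bigl[\Bigl(\sum_i\Delta_iW_i\Bigr)^2\Bigm|\mathcal I\Bigr]
 =\sum_C\Eb\Bigl[\Bigl(\sum_{i\in C}\Delta_iW_i\Bigr)^2\Bigm|\mathcal I\Bigr]
 \le K'n^{-2c}(\log n)S.
\]
By the Markov property, $\Delta_i=\Eb[\mathbf 1_A(X_T^i)-\mathbf 1_A(X_T)\mid\cF_t]$. Multiply this by $\Delta_i$, sum over $i$, and apply Cauchy--Schwarz on $\mathcal A$. If $N_{\mathsf c}$ is the number of coins in $(t_0,t]$, we get
\[
 S\le\bigl(K'n^{-2c}(\log n)S\bigr)^{1/2}+N_{\mathsf c}\,\Pb(\mathcal A^c\mid\cF_t).
\]
Hence $\Eb S\le K'n^{-2c}\log n+2\Eb[N_{\mathsf c}\mathbf 1_{\mathcal A^c}]=o(1)$, which proves \eqref{eq:var}.

\medskip\noindent\textbf{Step 3: overlap implies mixing.}
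Let $\nu_x=P_{t-t_0}(x,\cdot)$. By the choice of $t$, the measure $\nu_x\wedge\mu$ has mass at least $\eta$. Its normalization is bounded by both $\nu_x/\eta$ and $\mu/\eta$. Comparing the means of $\varphi_x$ under these three measures gives
\[
 \TV\bigl(P_{T-t_0}(x,\cdot),\mu\bigr)=|\nu_x(\varphi_x)-\mu(\varphi_x)|
 \le\eta^{-1/2}\Bigl(\sqrt{\Var_{\nu_x}\varphi_x}+\sqrt{\Var_\mu\varphi_x}\Bigr).
\]
The second variance is at most $n^{-2\zeta\cdot\mathsf{gap}}=o(1)$. Average over $x=X_{t_0}$ and use \eqref{eq:var}. The worst-case distance to $\mu$ at time $T$ is then $o(1)$, so
\[
 t_\mix(\eta)\le t_\mix(1-\eta)+t_0+\zeta\log n.
\]
Since $\zeta>0$ was arbitrary, the proof is complete.
\end{proof}

\subsection{Deducing the main theorem}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:low} assuming Proposition~\ref{prop:small}]
Chen and Saloff-Coste \cite{CS13} proved the following for any fixed $a\in(0,1)$. If the semigroups $e^{t(K_n-I)}$ have total-variation cutoff at times $t_n\to\infty$, then the lazy kernels $aI+(1-a)K_n$ have cutoff at $t_n/(1-a)$. Our discrete chain stays put with probability at least $\min\{\ph,1-p\}$. So continuous-time cutoff implies discrete-time cutoff, with $T_\mix(\eta)\sim m\,t_\mix(\eta)$.

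By Propositions~\ref{prop:criterion} and \ref{prop:small}, the conclusions of the theorem hold along every sequence in $\cG_M$. Now let $M\to\infty$.
\end{proof}

Sections~\ref{sec:graphs}--\ref{sec:clusters} prove Proposition~\ref{prop:small}, and Section~\ref{sec:high} proves Theorem~\ref{thm:high}.

\section{Typical regular graphs and their percolation}\label{sec:graphs}

\subsection{The typical family}

\begin{defn}\label{def:typical}
Given $M\ge1$ and $\gamma,\delta,p'\in(0,1)$, let $\cG_M$ consist of the $d$-regular graphs with the following properties.
\begin{itemize}
\item[(G1)] Every set of $t\le\delta n$ vertices spans at most $(1+\gamma)t$ edges.
\item[(G2)] Every connected subgraph with $t\le\log^2n$ vertices has excess at most $1+C_dt/\log n$, where $C_d=2\log(ed)$.
\item[(G3)] For $\ell\le\log^2n$, there are at most $M\ell^2b^\ell$ cycles of length $\ell$.
\item[(G4)] If $Y$ is bond percolation with parameter $p'$, then with probability at least $1-e^{-\sqrt n}$ there is no edge $e$ such that $Y\setminus\{e\}$ has two components with more than $\delta n$ vertices.
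\end{itemize}
\end{defn}

\begin{lemma}\label{lem:typical}
For every $\gamma$ there is $\delta$ such that, for every $p'$, the family $\cG_M$ has $\cG_d(n)$-probability at least $1-O(1/M)-o(1)$.
\end{lemma}

\begin{proof}
We may work in the configuration model, which is simple with probability bounded below. Property (G1) is a standard first-moment bound; the proof of \cite[Lemma~3.5]{Li26} gives it for every $\gamma$.

For (G2), specify a subgraph with $t$ vertices and excess $j\ge2$ by a rooted spanning tree and $j$ further pairs of half-edges. The expected number of such subgraphs is at most $n(ed)^t(dt)^{2j}(2/(dn))^j$. If $j-1>C_dt/\log n$, this is at most $n^{-(j-1)/2}(2d\log^4n)^j$. The sum over $t$ and $j$ tends to zero.

The expected number of cycles of length $\ell\le\log^2n$ is at most $b^\ell$, so Markov's inequality gives (G3).

By Bollob\'as and Riordan \cite{BR15}, the second-largest component of the percolated random regular graph exceeds $\delta n$ with probability $e^{-\Omega(n)}$, jointly over the graph and the percolation. Deleting a prescribed edge increases this probability by a factor at most $(1-p')^{-1}$. A union bound over edges and Markov's inequality give (G4).
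\end{proof}

\subsection{Holes in supercritical percolation}

Until the end of Section~\ref{sec:clusters} we assume the hypotheses of Theorem~\ref{thm:low}. In particular $b\ph>1$.

\begin{lemma}\label{lem:holes}
There are $\gamma,c>0$ with $\ph-\gamma>1/b$ such that the following holds on every graph satisfying (G1). Let $(Y^-,Y^+)$ be a pair of random edge sets, independent across edges, with
\[
 \Pb(e\in Y^-)\ge\ph-\gamma,\qquad\Pb(e\in Y^+)\le\ph+\gamma.
\]
Fix $k\ge1$ distinct roots and an integer $t\in[k/\gamma,\delta n]$. With probability at least $1-e^{-ct}$, there is no set $H$ of $t$ vertices such that $H$ contains the roots, each vertex of $H$ is joined to a root by a $Y^+$-path in $H$, and at most $k$ edges of $Y^-$ leave $H$.
\end{lemma}

\begin{proof}
Such a set is spanned by a rooted forest with $t-k$ edges of $Y^+$. Encoding the forest by breadth-first search gives at most $\binom{bt+k}{t-k}$ choices. By (G1), at least $(b-1-2\gamma)t$ edges leave $H$. So the probability that $H$ exists is at most
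\[
 \binom{bt+k}{t-k}\Bigl(\sum_{i\le k}\binom{dt}{i}\Bigr)(\ph+\gamma)^{t-k}(1-\ph+\gamma)^{(b-1-2\gamma)t-k}.
\]
Since $k\le\gamma t$, the entropy bound for binomial coefficients shows that the $t$-th root of this expression is at most
\[
 \frac{b^b}{(b-1)^{b-1}}\,\ph(1-\ph)^{b-1}+o_{\gamma\to0}(1).
\]
The main term is less than one because $\ph\ne1/b$.
\end{proof}

Fix this $\gamma$ and the corresponding $\delta$, and put $p_1=\ph-\gamma$. Choose $t_*>1$, $\varepsilon_0\in(0,\min\{\ph,1-p\})$ and $s\le\min\{\gamma,1/2\}$, with $1/s$ an integer, such that
\begin{equation}\label{eq:p1}
 (\ph-\varepsilon_0)(1-e^{1-t_*})e^{-2s}\ge p_1.
\end{equation}
We always take $\varepsilon\le\varepsilon_0$.

For $u\ge t_*$, let $Y_u$ be the set of edges whose last mark up to time $u$ is an opening mark later than $u-t_*$. Then $Y_u\subseteq L_u$, and $Y_u$ is bond percolation with parameter $p'=(\ph-\varepsilon/2)(1-e^{-t_*})$. This is the $p'$ that we use in (G4). For an interval $I$ of length $s$, the sets
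\[
 Y^-=\bigcap_{u\in I}Y_u,\qquad Y^+=\bigcup_{u\in I}Y_u
\]
satisfy the hypotheses of Lemma~\ref{lem:holes}.

A \emph{hole} at time $u$ is a set of at most $\delta n$ vertices that is connected in $Y_u$ and has at most one edge of $Y_u$ leaving it. A component is \emph{giant} if it has more than $\delta n$ vertices. So every component of $Y_u\setminus\{e\}$ is a hole or a giant.

Let $\mathcal E$ be the event that, for all $u\in[t_*,\log^2n]$, every hole has at most $\log^2n$ vertices and every $Y_u\setminus\{e\}$ has at most one giant. For $G\in\cG_M$,
\begin{equation}\label{eq:E}
 \Pb(\mathcal E^c)\le n^{-20}.
\end{equation}
Indeed, the first requirement follows from Lemma~\ref{lem:holes} with $k=1$ and a union bound. For the second, take a time grid of mesh $n^{-30}$. Except with probability $O(n^{-27})$, the set $Y_u$ changes at most once between consecutive grid times, so it suffices to apply (G4) at the grid times.

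\section{Relaxation on trees}\label{sec:trees}

\subsection{The cavity recursion}

Put $\lambda=p/(1-p)$ and
\[
 \Phi(x)=1+\frac{\lambda(x-1)}{x+\lambda+q-1},\qquad F(x)=\Phi(x)^b.
\]
We use the following facts from \cite[Section~2]{BGPZ26}; see also \cite[Lemma~4.1]{Li26}. Consider a finite rooted tree with a wired set $\xi$ of leaves. Assign the message $\infty$ to the leaves in $\xi$ and $1$ to the other leaves. Elsewhere put $x_u=\prod_w\Phi(x_w)$, the product being over the children of $u$. In the random-cluster measure on the subtree of $u$, the vertex $u$ is connected to $\xi$ with probability $(x_u-1)/(x_u+q-1)$. For $q>2$ and $p>\ps$, the map $F$ has a unique fixed point $y_\star>1$. It attracts every $x>1$, and $\beta_\star=F'(y_\star)<1$.

A direct computation shows that, for $x\ge1$,
\[
 \psi(x):=\frac{x\Phi'(x)}{\Phi(x)}=\frac{\lambda(\lambda+q)x}{((1+\lambda)x+q-1)(x+\lambda+q-1)}\le\min\Bigl\{1,\frac{\lambda+q}{x}\Bigr\}.
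\]
Also $\beta_\star=b\psi(y_\star)$. The next lemma is the only place where we use $\bar q$ rather than $q$.

\begin{lemma}\label{lem:beta}
If $C_0=e^{66}$ and $p>\ps(\bar q,d)$, then $\beta_\star<b^{-30}$.
\end{lemma}

\begin{proof}
The hypothesis says that $(b-1)\lambda>\bar q$. In particular $\lambda+q<b\lambda$. Put $x_0=b^{32}\lambda$. Since $x_0\ge\lambda+q+1$, we have $\Phi(x_0)\ge1+\lambda/2$.

Apply the inequality $1+C_0a\ge(1+C_0)^a$ with $a=(\log d)/(2(b-1))\le1$. It gives
\[
 (1+\lambda/2)^{b-1}\ge d^{33}\ge2b^{32}.
\]
Hence $F(x_0)\ge x_0$, and so $y_\star\ge x_0$. It follows that $\beta_\star<b^2\lambda/x_0=b^{-30}$.
\end{proof}

Fix $\sigma\in(\beta_\star,b^{-30})$. Let $g(x)=1-(1-p_1x)^b$, and let $2\theta$ be its positive fixed point. This is the survival probability of $p_1$-percolation on the $b$-ary tree. We have $g(\theta)\ge\theta$, and the iterates of $g$ from any positive point eventually exceed $\theta$.

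In a tree with a wired set, each edge at a vertex $o$ gives two increasing \emph{events at $o$}. The first is that the edge is open. The second is that an open path starting with this edge joins $o$ to the wired set. A vertex of degree $d$ thus has $2d$ events.

Let $\mathbb B_h$ be the ball of radius $h$ in the $d$-regular tree, and put $\ell=\lceil\sqrt h\,\rceil$. A set of leaves of $\mathbb B_h$ is \emph{dense} if it contains at least $\theta b^\ell/2$ descendants of every vertex at height $\ell$. The following lemma and its proof are a minor variant of \cite[Lemma~4.3]{Li26}.

\begin{lemma}\label{lem:static}
Let $h$ be large, and let $\xi\subseteq\xi'$ be dense sets of leaves of $\mathbb B_h$. Changing the wired set from $\xi$ to $\xi'$ changes the equilibrium probability of each event at the center by at most $d^{-1}(\sigma/b)^h|\xi'\setminus\xi|$.
\end{lemma}

\begin{proof}
The measure on a subtree dominates $p_1$-percolation. In this percolation, a vertex at height $\ell$ reaches a leaf with probability at least $\theta$. By symmetry, a uniformly chosen reached leaf is uniform among its $b^\ell$ descendant leaves. So the vertex reaches a dense set with probability at least $\theta^2/2$.

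The messages at height $\ell$ therefore lie in a fixed compact subset of $(1,\infty)$. Fix $\sigma_1\in(\beta_\star,\sigma)$. Since $y_\star$ is attracting, there is a constant $K$ such that all non-root messages at height at least $\ell+K$ lie in an interval on which $\psi\le\sigma_1/b$.

Now add one leaf to a dense set. The logarithm of the message of its parent increases by $\log(1+\lambda)$. At each step towards the center this increment is multiplied by a value of $\psi$. So it is $O((\sigma_1/b)^{h-\ell-K})$ at a neighbor of the center.

The probabilities in question are smooth functions of the $d$ messages at these neighbors, and those messages lie in $[1,(1+\lambda)^b]$. As $\ell=o(h)$, each probability changes by at most $d^{-1}(\sigma/b)^h$ for large $h$. Add the leaves of $\xi'\setminus\xi$ one at a time.
\end{proof}

\subsection{Coupling at the center of a ball}

We next show that the center of a ball of radius $R$ couples, up to an error of about $\sigma^R$, in time subexponential in $R$. The proof applies the bootstrap of \cite{Li26} inside the ball.

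\begin{lemma}\label{lem:dynamic}
Let $\xi$ be a random set of leaves of $\mathbb B_R$, independent of the marks. Suppose the leaves belong to $\xi$ independently, and all but at most three of them do so with probability at least $\theta$. Run an upper chain from the all-open state with all leaves wired, and a lower chain from the all-closed state with wired set $\xi$.

There is $\tau_R=e^{o(R)}$ such that, at every time $t\ge\tau_R$, each event at the center has probabilities in the two chains that differ by at most $\sigma^Re^{o(R)}$.
\end{lemma}

\begin{proof}
Let $h=\lceil\sqrt R\,\rceil$. By \cite[Lemma~4.8]{Li26}, the dynamics on $\mathbb B_h$ with any one wired set has spectral gap $e^{-O(h)}$. Its stationary probabilities are at least $e^{-O(b^h)}$. So it comes within distance $e^{-R^2}$ of equilibrium by a time $t_h=R^2e^{O(h)}$.

Let $a_i$ be the supremum of the probability that a given event at $o$ holds in the upper chain and fails in the lower chain at time $t$. The supremum is over the $2d$ events, over $t\ge t_*+it_h$, and over vertices $o$ within distance $R-1-ih$ of the center. We claim that
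\begin{equation}\label{eq:rec}
 a_i\le\sigma^ha_{i-1}+3e^{-R^2}.
\end{equation}

Fix $o$ and $t$ as in the definition of $a_i$. Censor all updates outside $B_h(o)$ during $(t-t_h,t]$. This can only increase the difference between the two probabilities. The frozen exteriors induce wired sets $\xi^-\subseteq\xi^+$ on $S_h(o)$. Each of the $db^{h-1}$ vertices of this sphere has $b$ outward edges, so
\[
 \Eb|\xi^+\setminus\xi^-|\le db^ha_{i-1}.
\]

The set $\xi^-$ contains every vertex of $S_h(o)$ that is joined to $\xi$ by a $Y_{t-t_h}$-path leading away from $o$. These events are independent. Since $g(\theta)\ge\theta$, induction from the leaves shows that all but at most three of them have probability at least $\theta$. By Chernoff's bound, $\xi^-$ fails to be dense with probability at most $db^h\exp(-cb^{\sqrt h})\le e^{-R^2}$.

Lemma~\ref{lem:static} and the choice of $t_h$ now give \eqref{eq:rec}. Iterate it $\lfloor(R-1)/h\rfloor$ times from $a_0\le1$, and take $\tau_R=t_*+Rt_h$.
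\end{proof}

\section{Clusters of undetermined edges}\label{sec:clusters}

We prove Proposition~\ref{prop:small} by a Peierls argument. The difficulty is that a connection to the giant can be certified only at a depth $N+N'$ much larger than the radius $R$ in Lemma~\ref{lem:dynamic}. Requiring balls of that larger radius to be disjoint would cost too much entropy. Instead we delete at most three subtrees from each ball, which makes a fixed fraction of the balls disjoint as soon as their centers are more than $2R$ apart.

The constants are chosen in the order $R,\tau,N,N',\varepsilon$. Here $R$ is large, and $\tau=e^{o(R)}$ is an integer with $\tau\ge2\tau_R+2t_*+2$. We set $t_0=2\tau$ and fix $G\in\cG_M$. All times in this section are $O(\log n)$.

\subsection{Active cells}

Work on the event $\mathcal E$. Consider a link from a test $(e,u)$ to an edge $f$, and choose a configuration $x$ between $L_{u-}$ and $U_{u-}$ in which $f$ is pivotal. Then $x\cup\{e,f\}$ contains a cycle through both $e$ and $f$. Deleting these two edges leaves two paths, possibly single vertices, that lie in different components of $x\setminus\{e,f\}$.

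We have $Y_{u-}\setminus\{e\}\subseteq x\setminus\{e,f\}$, because $f\notin L_{u-}$. So at least one of these two components contains no giant of $Y_{u-}\setminus\{e\}$. We choose such a component and call its path the \emph{wire} of the link. The wire joins an endpoint of $e$ to an endpoint of $f$.

A \emph{cell} is a pair $(z,j)$ with $z\in V$ and $j\ge2$. Two cells are adjacent if they are neighbors in the product graph $G\times\mathbb Z$. The cell $(z,j)$ is \emph{active} if, at some time in $I_j=[j\tau,(j+1)\tau]$, either an edge at $z$ is undetermined or $z$ lies on the wire of a link made at that time.

By construction, the cells met by one cluster lie in a single connected component of active cells.

\subsection{Local witnesses}

Suppose that $B_{N+N'}(z)$ is a tree, and root it at $z$. Let $\mathfrak B\subseteq S_R(z)$ have at most three elements. The \emph{region} $\mathbb T=\mathbb T(z,\mathfrak B)$ is this ball with the strict descendants of $\mathfrak B$ removed. Let $\mathbb T_N$ be its part of depth at most $N$, and put $J_j=[(j-1)\tau,(j+1)\tau+1]$.

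A vertex $w\in\mathbb T$ at depth $N$ is an \emph{anchor} if, for every $u\in J_j$, some $Y_u$-path descends $N'$ levels from $w$. These events are independent for different $w$, and they are independent of the marks on $\mathbb T_N$.

Split $J_j$ into $\iota=(2\tau+1)/s$ intervals of length $s$. For each interval, with probability at least $\theta$, some descending path from $w$ lies in $Y_u$ throughout that interval. These $\iota$ events increase with the opening marks and decrease with all other marks. By Harris' inequality, $w$ is an anchor with probability at least $\kappa=\theta^\iota$. This bound does not depend on $N$, $N'$ or $\varepsilon$. We choose $N>R$ so that
\begin{equation}\label{eq:N}
 g^{\circ(N-R)}(\kappa)\ge\theta.
\end{equation}

Using the actual marks and coin values, define three kinds of local chains.
\begin{itemize}
\item The chain $\overline U$ runs on $B_R(z)$ with $S_R(z)$ wired. It is all open at time $(j-1)\tau$.
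\item The chain $\overline L$ runs on $\mathbb T_N$ with the anchors wired. It is all closed at time $(j-1)\tau$.
\item Let $t\in\{j\tau,j\tau+s,\ldots,(j+1)\tau-s\}$. Let $\xi^t$ consist of the vertices of $S_R(z)$ joined to an anchor by a descending path of $\overline L_t$-open edges that have no mark in $[t,t+2s]$. The chain $L^t$ runs on $B_R(z)$ during $[t,t+2s]$ with wired set $\xi^t$, starting from $\overline L_t$.
\end{itemize}
By monotonicity, $L^t_u\subseteq\overline L_u\subseteq\overline U_u$ on $B_R(z)$. Let $D^t_u$ be the number of events at $z$ that hold for $\overline U_u$ and fail for $L^t_u$, each chain using its own wired set.

We define two witness events.
\begin{itemize}
\item The event $\mathsf F$ occurs if $\mathbb T_N$ has a coin during $J_j$, or if $D^t_u>0$ for some such $t$ and some $u\in[t,t+s]$.
\item The event $\mathsf H$ occurs if, at some time in $J_j$, a hole with at most $\log^2n$ vertices contains a path of $\mathbb T$ descending from depth $N$ to depth $N+N'$.
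\end{itemize}
Both events depend only on marks with times in $[(j-1)\tau-t_*,(j+1)\tau+1]$. These intervals are disjoint for distinct $j$ in one residue class modulo $3$. The event $\mathsf F$ depends only on marks on $\mathbb T$.

\begin{lemma}\label{lem:witness}
On $\mathcal E$, if $(z,j)$ is active, then $\mathsf F\cup\mathsf H$ occurs.
\end{lemma}

\begin{proof}
Suppose that neither event occurs. Let $w$ be an anchor, let $u\in J_j$, and let $e$ be any edge of $G$ that is not below $w$ in $\mathbb T$. The component of $w$ in $Y_u\setminus\{e\}$ contains a descending path of length $N'$. As $\mathcal E$ holds and $\mathsf H$ fails, this component is the unique giant.

It follows by induction over the marks that $\overline L\subseteq L$ during $J_j$. Indeed, there are no coins on $\mathbb T_N$. If a test opens $e$ in $\overline L$, then both endpoints of $e$ reach anchors without using $e$, and these anchors are connected in $Y_{u-}\setminus\{e\}\subseteq L_{u-}$. Also $U\subseteq\overline U$ on $B_R(z)$. Since $D^t_u=0$, all edges at $z$ are determined throughout $I_j$.

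Now suppose that $z$ lies on the wire of a link from $(e,u)$ to $f$, with configuration $x$ and $u\in I_j$. The cycle of this link leaves $z$ through two different branches of the tree $B_{N+N'}(z)$. In each of them it continues to the outer sphere. One of these two branches does not contain $e$. In that branch, the first $R$ edges of the cycle are open in $U_{u-}$, and hence in $\overline U_{u-}$.

Take the grid time $t$ with $u\in(t,t+s]$. Since $D^t_{u-}=0$, a path of $L^t_{u-}$ in the same branch joins $z$ to $\xi^t$. It extends to a path of $\overline L_{u-}\subseteq L_{u-}$ that ends at an anchor in this branch. This path avoids $e$, so it lies in $x\setminus\{e,f\}$. The anchor belongs to the giant of $Y_{u-}\setminus\{e\}$. This contradicts the definition of the wire.
\end{proof}

\begin{lemma}\label{lem:F}
If $R$ is large and $\varepsilon$ is small in terms of $R$, $\tau$ and $N$, then $\Pb(\mathsf F)\le b^{-29R}$.
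\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:D}
 \Eb D^t_u\le\sigma^Re^{o(R)}\qquad\text{for }u\in[t,t+2s].
\end{equation}
Condition on the anchors and on the marks of $\mathbb T_N$ after time $t$. The number of events at $z$ that hold for $L^t_u$ is then an increasing function of $\overline L_t$. So its mean can only decrease if we censor the updates of $\overline L$ outside $B_R(z)$ during $(t',t]$, where $t'=t-\tau/2$.

Let $\xi$ consist of the vertices of $S_R(z)$ joined to an anchor by a descending $Y_{t'}$-path that has no mark in $[t,t+2s]$. We have $Y_{t'}\subseteq\overline L_{t'}$ on $\mathbb T_N$. So after censoring, the wired set seen by $B_R(z)$ contains $\xi$ throughout $(t',u]$. The censored chain therefore dominates the chain with wired set $\xi$ that is all closed at time $t'$.

The set $\xi$ is independent of the marks on $B_R(z)$. By \eqref{eq:p1} and \eqref{eq:N}, it contains the vertices of $S_R(z)\setminus\mathfrak B$ independently, each with probability at least $\theta$. The chain $\overline U$ lies below the fully wired chain that is all open at time $t'$. As $u-t'\ge\tau_R$, Lemma~\ref{lem:dynamic} gives \eqref{eq:D}.

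Let $m_R\le3b^R$ be the number of edges of $B_R(z)$, and note that $1/m_R\le s$ for large $R$. Given the marks outside this ball, $D^t_u$ changes only at marks inside it. By the strong Markov property, once $D^t_u$ is positive it stays positive for time $1/m_R$ with probability at least $1/e$. Hence
\[
 \Pb\bigl(D^t_u>0\text{ for some }u\in[t,t+s]\bigr)\le e\,m_R\int_t^{t+2s}\Eb D^t_u\,du.
\]
Summing over the $\tau/s$ values of $t$ gives $(\sigma b)^Re^{o(R)}$. Since $\sigma<b^{-30}$, this is at most $\frac12b^{-29R}$ for large $R$. Finally, a coin occurs on $\mathbb T_N$ during $J_j$ with probability at most $9\varepsilon\tau b^N$.
\end{proof}

\begin{lemma}\label{lem:H}
Let $N'$ be large in terms of $R$, $\tau$ and $N$. Fix $j$, and fix $k=O(\log n)$ vertex-disjoint regions. The probability that $\mathsf H$ occurs for all of them is at most $b^{-500Rk}$.
\end{lemma}

\begin{proof}
At least $k'=\lceil k/\iota\rceil$ of the regions have witnessing holes during the same one of the $\iota$ intervals of length $s$. Specify this interval, the $k'$ regions, and the top vertices of the $k'$ descending paths. There are at most $\iota(6b^N)^k$ choices.

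Let $H$ be the union of these $k'$ holes, and take the top vertices as roots. The paths are disjoint, so
\[
 k'N'\le|H|\le k'\log^2n\le\delta n.
\]
Every vertex of $H$ is joined to a root by a $Y^+$-path in $H$. An edge of $Y^-$ that leaves $H$ also leaves one of the holes, so there are at most $k'$ such edges. By Lemma~\ref{lem:holes}, the probability is at most
\[
 \iota(6b^N)^k\sum_{t\ge kN'/\iota}e^{-ct}.
\]
This is at most $b^{-500Rk}$ when $N'$ is large.
\end{proof}

\subsection{Choosing disjoint regions}

Put $B=3b^{N+N'}$ and $\ell_0=400B^2$. Let $V_0$ be the set of vertices within distance $\ell_0$ of a cycle of length at most $\ell_0$. By (G3), $|V_0|$ is bounded independently of $n$.

\begin{lemma}\label{lem:regions}
Let $Z\subseteq V\setminus V_0$ consist of $O(\log n)$ vertices at pairwise distances greater than $2R$. For at least $0.49|Z|$ vertices $z\in Z$, the ball $B_{N+N'}(z)$ is a tree and one can choose $\mathfrak B_z\subseteq S_R(z)$, with $|\mathfrak B_z|\le3$, so that the regions $\mathbb T(z,\mathfrak B_z)$ are vertex-disjoint.
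\end{lemma}

\begin{proof}
Consider the subgraph induced by the union of the balls $B_{N+N'}(z)$, $z\in Z$. We treat each of its components separately. Suppose a component has $t$ vertices. It contains at least $t/B$ points of $Z$.

Choose a spanning tree $\mathcal T$ of the component, and discard each point of $Z$ whose ball touches a non-tree edge. If $t\le\ell_0$, the component is a tree because $Z\cap V_0=\emptyset$, and nothing is discarded. Otherwise (G2) shows that at most
\[
 2B(1+C_dt/\log n)\le0.01\,t/B
\]
points are discarded. The balls of the remaining points are subtrees of $\mathcal T$.

For a remaining point $z$, let $\mathfrak B_z$ consist of the vertices of $S_R(z)$ that separate $z$ in $\mathcal T$ from another remaining point. Contract each of the disjoint balls $B_R(z)$ to a single vertex, and take the smallest subtree containing these contracted vertices. The vertex corresponding to $z$ has degree at least $|\mathfrak B_z|$ in this subtree. All its uncontracted vertices have degree at least two. So the average of $|\mathfrak B_z|$ is at most two, and at least half of the remaining points have $|\mathfrak B_z|\le3$.

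It remains to check disjointness for two such points $z\ne z'$. The region of $z'$ is connected and avoids $B_R(z)$. So it lies in the component of $\mathcal T\setminus B_R(z)$ that contains $z'$. The region of $z$ avoids this component.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:small}}

Fix $K$, and consider only cells with $j\tau\le K\log n$. Put
\[
 k=\bigl\lceil(13+100K|V_0|)\log n\bigr\rceil.
\]
Call a set of cells \emph{separated} if any two of its cells with the same $j$ are at distance greater than $2R$. Call two cells \emph{close} if their vertices are within distance $4R+1$ and their time indices differ by at most one. Each cell is close to at most $\Delta=9b^{4R+1}$ cells.

Suppose that a component of active cells has at least $3b^{2R}k$ cells. A maximal separated subset of it has at least $k$ cells and is connected under closeness. So there is a separated set $\mathcal Z$ of exactly $k$ active cells that is connected under closeness. The number of candidates for $\mathcal Z$ is at most $Kn(\log n)(e\Delta)^k$.

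Fix a candidate. At most $K|V_0|\log n\le k/100$ of its cells have their vertex in $V_0$. Among the other cells, at least $0.33k$ have time indices in one residue class modulo $3$. Apply Lemma~\ref{lem:regions} for each time index in this class. We obtain at least $0.16k$ cells, each with a region, such that regions with the same time index are disjoint. These choices are deterministic.

If $\mathcal E$ holds and all these cells are active, then each of them has a witness by Lemma~\ref{lem:witness}. Since $0.16>\frac17+\frac1{100}$, either $\mathsf F$ occurs for at least $k/7$ of the cells, or $\mathsf H$ occurs for at least $k/100$ of them. The events $\mathsf F$ are mutually independent. The families of events $\mathsf H$ belonging to different time indices are also independent. By Lemmas~\ref{lem:F} and \ref{lem:H}, the probability for this candidate is at most
\[
 2^k\bigl(b^{-29Rk/7}+b^{-5Rk}\bigr).
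\]
As $29/7>4$, for large $R$ the sum over all candidates is at most $Kn(\log n)e^{-k}\le n^{-11}$. Together with \eqref{eq:E}, this shows that all active components have $O(\log n)$ cells, except with probability $2n^{-11}$.

It remains to count marks. Attribute to the cell $(z,j)$ the marks on the edges at $z$ during $I_j$. For a fixed connected set of $r$ cells, the number of attributed marks is Poisson with mean at most $d\tau r$. There are at most $Kn(\log n)(e(d+2))^r$ such sets. So, except with probability $n^{-11}$, every connected set of $O(\log n)$ cells has $O(\log n)$ marks.

The cells of a cluster lie in one active component, and each of its strands begins at a mark or at time $t_0$. Hence all clusters have size $O(\log n)$ with probability at least $1-n^{-10}$. Lemma~\ref{lem:typical} gives the probability of $\cG_M$. \qed

\section{The high-temperature regime}\label{sec:high}

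Let $p<\pu$. On the wired tree, the probability that the root is connected to depth $N$ then tends to zero, and $b\ph<1$; see \cite{Hag96,BG21}. Fix $p_2\in(\ph,1/b)$. In this section $G$ is any graph satisfying (G2) and (G3).

The idea is that, after a bounded time, almost no test finds an open cycle. The chain is then close to a product chain.

\begin{lemma}\label{lem:paths}
There are constants $t_1,C$ such that, for all $t\ge t_1$, any given path with $\ell\le\log^{3/2}n$ edges is open in $X_t^+$ with probability at most $Cp_2^\ell$.
\end{lemma}

\begin{proof}
Choose $r\ge3$ with $(2q\ph^{\,r})^{1/(r+1)}<p_2$. Consider a path with $r$ edges, and attach $d-2$ full branches of depth $N$ to each of its interior vertices. Wire the two ends of the path together with all the leaves of these branches.

As $N\to\infty$, the branches connect to their leaves with vanishing probability. So the law of the path converges to the random-cluster measure on a cycle of length $r$. That measure makes all edges open with probability
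\[
 \frac{q\lambda^r}{(q+\lambda)^r+(q-1)\lambda^r}\le q\ph^{\,r}.
\]
Choose $N$, and then $t_1$, so that the dynamics on this wired tree, started all open, makes the path open with probability at most $2q\ph^{\,r}$ at every time $t\ge t_1$.

Now take a path with $\ell$ edges in $G$. Extend it by breadth-first search to a spanning tree of its $N$-neighborhood. By (G2), this neighborhood has at most $1+O(\ell/\log n)$ non-tree edges.

The path contains $\lfloor\ell/(r+1)\rfloor$ vertex-disjoint segments with $r$ edges each. Attach to each segment the search trees of its interior vertices, and discard the segments whose resulting trees touch a non-tree edge. Each non-tree edge eliminates at most two segments. The remaining trees are disjoint copies of the tree above. On each of them $X^+$ lies below the wired dynamics, and these wired chains are independent. So the path is open with probability at most
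\[
 (2q\ph^{\,r})^{\ell/(r+1)-3-O(\ell/\log n)}\le Cp_2^\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Fix a large $\ell_1$, and call a cycle \emph{short} if its length is at most $\ell_1$. Let $\Lambda$ be the set of edges on short cycles. By (G3), $|\Lambda|$ is bounded. By (G2), the short cycles are disjoint, and any other cycle that meets one of them has length at least $c\log n$.

Call a test $(e,u)$ \emph{long} if $e$ lies on a cycle that is not short and whose other edges are all open in $X^+_{u-}$. By Lemma~\ref{lem:paths} and (G3), long tests occur after time $t_1$ with total intensity at most $\rho+o(1)$, where
\[
 \rho=CM\sum_{\ell>\ell_1}\ell^3b^\ell p_2^{\ell-1}.
\]
Here a cycle longer than $\log^{3/2}n$ is handled by an open subpath of length $\lfloor\log^{3/2}n\rfloor$. The expected number of such open paths is smaller than any power of $n$. In the same way, long tests on $\Lambda$ have total intensity $n^{-\Omega(1)}$. Note that $\rho\to0$ as $\ell_1\to\infty$.

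Let $X$ start from an arbitrary state. Let $\widetilde X$ equal $X$ at time $t_1$ and then use the same marks, except that a test opens its edge only if this completes an open short cycle. Then $\widetilde X$ is a product of independent two-state chains on the edges outside $\Lambda$ and of random-cluster chains on the short cycles. Denote its stationary law by $\widetilde\mu$.

Let $t_1\le T\le\log^2n$. With probability $1-o(1)$ there is no long test on $\Lambda$ during $[t_1,T]$, and then the two chains agree on $\Lambda$. They can differ at time $T$ on an edge outside $\Lambda$ only if its last mark is a long test. The expected number of such edges is at most
\[
 (\rho+o(1))\int_{t_1}^Te^{-(T-u)}\,du\le\rho+o(1).
\]
Thus $\Pb(X_T\ne\widetilde X_T)\le\rho+o(1)$. Taking $X$ stationary and $T=\log^2n$ gives $\TV(\mu,\widetilde\mu)\le\rho+o(1)$.

Now take $T=\frac12\log m+w$ with $w\ge0$. From any state at time $t_1$, the law of $\widetilde X_T$ outside $\Lambda$ has $\chi^2$-distance at most $(1+Ce^{-2(T-t_1)})^m-1=O(e^{-2w})$ from equilibrium. On the bounded set $\Lambda$ its distance from equilibrium is $o(1)$. Hence
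\[
 \max_x\TV\bigl(P_T(x,\cdot),\mu\bigr)\le2\rho+O(e^{-w})+o(1).
\]
As $\rho$ is arbitrarily small, $t_\mix(\eta)\le\frac12\log m+O(1)$.

The comparison with $\widetilde\mu$ also shows that $(|\omega|-\ph m)/\sqrt m$ is tight under $\mu$. By Lemma~\ref{lem:lower},
\[
 t_\mix(\eta)=\tfrac12\log m+O(1).
\]
Passing to discrete time as in Section~\ref{sec:finish} gives $T_\mix(\eta)\sim\frac12m\log m\sim\frac d4n\log n$. Finally, apply Lemma~\ref{lem:typical} and let $M\to\infty$.
\end{proof}

\begin{thebibliography}{BGPZ26}

\bibitem[BG21]{BG21} A.~Blanca and R.~Gheissari. Random-cluster dynamics on random regular graphs in tree uniqueness. \emph{Comm. Math. Phys.} 386, 2021.

\bibitem[BGPZ26]{BGPZ26} A.~Blanca, R.~Gheissari, H.~Park and X.~Zhang. Uniqueness and mixing in the low-temperature random-cluster model on trees and random graphs. arXiv:2604.20693, 2026.

\bibitem[BR15]{BR15} B.~Bollob\'as and O.~Riordan. An old approach to the giant component problem. \emph{J. Combin. Theory Ser. B} 113, 2015.

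\bibitem[CGG+23]{CGG23} A.~Coja-Oghlan, A.~Galanis, L.~A. Goldberg, J.~B. Ravelomanana, D.~\v Stefankovi\v c and E.~Vigoda. Metastability of the Potts ferromagnet on random regular graphs. \emph{Comm. Math. Phys.} 401, 2023.

\bibitem[CS13]{CS13} G.-Y. Chen and L.~Saloff-Coste. Comparison of cutoffs between lazy walks and Markovian semigroups. \emph{J. Appl. Probab.} 50, 2013.

\bibitem[G\v S26]{GS26} A.~Galanis and D.~\v Stefankovi\v c. Low-temperature sampling via equilibrium disagreements. arXiv:2611.08416, 2026.

\bibitem[GS20]{GS20} S.~Ganguly and I.~Seo. Information percolation and cutoff for the random-cluster model. \emph{Random Structures Algorithms} 57, 2020.

\bibitem[H\"ag96]{Hag96} O.~H\"aggstr\"om. The random-cluster model on a homogeneous tree. \emph{Probab. Theory Related Fields} 104, 1996.

\bibitem[Hub04]{Hub04} M.~Huber. Perfect sampling using bounding chains. \emph{Ann. Appl. Probab.} 14, 2004.

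\bibitem[Li26]{Li26} Z.~Li. Near linear mixing of random-cluster Glauber dynamics on random regular graphs. arXiv:2611.05794, 2026.

\bibitem[LS13]{LS13} E.~Lubetzky and A.~Sly. Cutoff for the Ising model on the lattice. \emph{Invent. Math.} 191, 2013.

\bibitem[LS17]{LS17} E.~Lubetzky and A.~Sly. Universality of cutoff for the Ising model. \emph{Ann. Probab.} 45, 2017.

\bibitem[PS26]{PS26} F.~Pedrotti and J.~Salez. The local product condition implies cutoff. arXiv:2607.05345, 2026.

\bibitem[PW13]{PW13} Y.~Peres and P.~Winkler. Can extra updates delay mixing? \emph{Comm. Math. Phys.} 323, 2013.

\bibitem[Sal24]{Sal24} J.~Salez. Cutoff for non-negatively curved Markov chains. \emph{J. Eur. Math. Soc.} 26, 2024.

\bibitem[YS26]{YS26} S.~Yang and A.~Sly. Information percolation and cutoff for Potts Glauber dynamics. arXiv:2608.26259, 2026.

\end{thebibliography}

\end{document}
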